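\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\R^{d\times d}_{\rm sym}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\gh}{g_{\rm hom}}
\newcommand{\Eh}{\E_{\rm hom}}
\newcommand{\res}{\llcorner}

\begin{document}

\title[Homogenization of cohesive fracture in linear elasticity]{$\Gamma$-convergence for cohesive fracture in linear elasticity: Periodic and stochastic homogenization in $GBD$}
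\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the effective behavior of linearly elastic composites which break according to a law of Barenblatt type: the surface density is linear for small crack openings and bounded for large ones. For periodic and for stationary ergodic media, in every dimension and without a priori bounds on the displacements, the energies $\Gamma$-converge to a functional on the space of generalized functions of bounded deformation ($GBD$). Its bulk, Cantor, and surface densities are given by cell formulas. The integrands need only be Borel functions, and the bulk energy may be quadratic. The proof rests on a truncation theorem which removes a crack of small area at an arbitrarily small relative cost in energy.
\end{abstract}
\maketitle

\section{Introduction}

We study the limit as $\eps\to0$ of the cohesive fracture energies
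\begin{equation}\label{eq:intro}
\E_\eps(u)=\int_\Omega f\Big(\frac x\eps,e(u)\Big)\dd x+\int_{J_u}g\Big(\frac x\eps,[u],\nu_u\Big)\dd\Hd .
\end{equation}
Here $u\colon\Omega\subset\R^d\to\R^d$ is a displacement with linearized strain $e(u)$, crack set $J_u$, normal $\nu_u$, and opening $[u]=u^+-u^-$. The example to keep in mind is
\begin{equation}\label{eq:example}
f(x,\xi)=\tfrac12\mathbb{C}(x)\xi:\xi,\qquad g(x,\zeta,\nu)=\min\{\sigma(x)|\zeta|,\kappa(x)\}.
\end{equation}
It describes a composite with elastic moduli $\mathbb C$, strength $\sigma$, and toughness $\kappa$. Finite strength together with finite toughness is the defining feature of Barenblatt's theory \cite{Bar}; see \cite{BMMZ} for a recent discussion. Each of the two causes a loss of coercivity. Finite strength lets many small cracks accumulate to a diffuse, possibly singular, strain. Finite toughness means that the energy controls neither the size of $[u]$ nor any Lebesgue norm of $u$.

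\textbf{State-of-the-art:}
For energies depending on the full gradient the problem is well understood. Homogenization with superlinear bulk term and surface term bounded away from zero is treated in \cite{BDV,CDSZ1}, and the case of linear growth in $BV$ in \cite{CDSZ2}. Bounded cohesive laws, whose relaxation goes back to \cite{BBB}, were homogenized by {\sc Dal Maso and Toader} \cite{DT} for scalar functions and by {\sc Dal Maso and Donati} \cite{DD1} for vector-valued ones. There, the missing coercivity is restored by truncating the values of $u$. This is not possible in \eqref{eq:intro}, since the strain of a truncated displacement involves the skew-symmetric part of $\nabla u$.

In linear elasticity, two regimes have been covered. The first is the brittle one, where $g$ is bounded away from zero and $f$ has $p$-growth with $p>1$. {\sc Friedrich, Perugini, and Solombrino} \cite{FPS} proved $\Gamma$-compactness in $GSBD^p$ and homogenization in the plane, and \cite{DoF} treats random surface energies on asymptotically piecewise rigid functions. The second is that of linear growth, where the energy is coercive on $BD$ and the cost of a crack never saturates. It is the subject of \cite{DD3}, the work closest to ours.

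The Barenblatt law belongs to neither regime. Its natural space is $GBD$ \cite{DM}, in which a Cantor part was constructed only recently \cite{DD2}, with cohesive models in view. The difficulty of passing to this space is also pointed out in \cite{Col}. To our knowledge, the homogenization of \eqref{eq:intro} has remained open even for periodic media in the plane.

\textbf{The present paper:}
We solve this problem in every dimension. Our first result (Theorem \ref{th:main}) states that, if two cell formulas converge, then $\E_\eps$ $\Gamma$-converges to
\[
\int_\Omega\fh(e(u))\dd x+\int_\Omega\fh^\infty\Big(\frac{{\rm d}\mu^c_u}{{\rm d}|\mu^c_u|}\Big)\dd|\mu^c_u|+\int_{J_u}\gh([u],\nu_u)\dd\Hd,\qquad u\in GBD(\Omega),
\]
where $\mu_u^c$ is the Cantor part of \cite{DD2}. Our second result (Theorem \ref{th:random}) shows that the cell formulas converge almost surely in stationary ergodic media. This includes the periodic case. In the example \eqref{eq:example}, $\fh$ has linear growth and depends on $\mathbb C$ and $\sigma$ but not on $\kappa$, whereas $\gh$ depends on $\sigma$ and $\kappa$ but not on $\mathbb C$. The two are linked through the effective strength (Corollary \ref{cor:strength}). We need no continuity or monotonicity of $f$ and $g$, and no linear upper bound on $f$.

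\textbf{Proof techniques and challenges:}
Our starting point is the idea of \cite{FPS}. In place of truncation, one applies a Korn--Poincar\'e inequality on small cells, discards an exceptional set whose surface measure is comparable to that of the crack, and selects by averaging a layer where the modification is cheap. For $p>1$, the inequality of \cite{CCS} then turns functions with a small crack into Sobolev functions. The energy created on the exceptional set is removed afterwards by passing to an equiintegrable sequence \cite[Lemma 5.1]{FPS}.

This last step is unavailable here. Concentrations carry the Cantor part of the limit and cannot be thrown away, and the whole energy may sit in the exceptional set. We therefore apply the averaging argument to the exceptional sets themselves. We build an increasing family of such sets, each treating the boundary of its predecessor as the crack, and we fill one of them using only the values of $u$ in a layer of small energy. The outcome is Theorem \ref{th:trunc}. It removes the large jumps in the blow-up at bulk and Cantor points, and it reduces the upper bound from $GBD$ to $BD$.

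Several ingredients are borrowed. The Korn--Poincar\'e inequality in Lemma \ref{lem:korn} is a weak form of those in \cite{CCF,CC}, and the filling procedure is modeled on Lipschitz truncation \cite{AF}. Strain is traded for small jumps as in \cite{Alb}. The lower bound uses the blow-up method \cite{FM}, with flat boxes \cite{AD} and iterated blow-ups \cite{DR2,CFV} at Cantor points. The probabilistic part follows \cite{DMM,CDSZ1}.

Section \ref{sec:main} contains the statements, and Section \ref{sec:prel} the background on $GBD$ and on the cell problems. The truncation theorem is proved in Section \ref{sec:trunc}, and the $\Gamma$-limit is identified in Section \ref{sec:ident}. Section \ref{sec:random} deals with random and periodic media.

\section{Setting of the problem and main results}\label{sec:main}

Let $d\ge2$, and let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary. We write $s\wedge t=\min\{s,t\}$, $a\odot b=\frac12(a\otimes b+b\otimes a)$, and $|A|=\Ld(A)$. A \emph{rigid motion} is an affine map $a$ with $e(a)=0$. The open cube with center $x$, side $\rho$, and edges parallel to the axes is $Q_\rho(x)$, and $Q_\rho=Q_\rho(0)$. We fix a Borel map $\Sd\ni\nu\mapsto R_\nu\in SO(d)$ with $R_\nu e_d=\nu$ and $R_{-\nu}Q_1=R_\nu Q_1$, and set $Q^\nu_\rho(x)=x+R_\nu Q_\rho$. Finally,
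\[
\ell_\xi(y)=\xi y,\qquad u_{x,\zeta,\nu}(y)=\zeta\,\chi_{\{(y-x)\cdot\nu>0\}} .
\]

\subsection{Homogenization in $GBD$}

Let $0<\alpha\le\beta$. Let $f\colon\R^d\times\Sym\to[0,\infty)$ and $g\colon\R^d\times\R^d\times\Sd\to[0,\infty)$ be Borel functions with $g(x,-\zeta,-\nu)=g(x,\zeta,\nu)$ and the following properties.
\begin{itemize}
\item[(A1)] $f(x,0)=0$, $f(x,\xi)\ge\alpha|\xi|-\beta$, and $\sup_xf(x,\xi)<\infty$ for each $\xi$.
\item[(A2)] $\alpha(|\zeta|\wedge1)\le g(x,\zeta,\nu)\le\beta(|\zeta|\wedge1)$.
\item[(A3)] There are $g^0$, positively $1$-homogeneous in $\zeta$, and a nondecreasing $\vartheta$ with $\vartheta(0^+)=0$ such that $|g(x,\zeta,\nu)-g^0(x,\zeta,\nu)|\le\vartheta(|\zeta|)|\zeta|$.
\item[(A4)] There is $f^\infty\colon\R^d\times\Sym\to[0,\infty]$, positively $1$-homogeneous in $\xi$ and with $f^\infty(x,0)=0$, such that for every $M>0$ we have $\frac{f(x,t\xi)}t\wedge M\to f^\infty(x,\xi)\wedge M$ as $t\to\infty$, uniformly for $x\in\R^d$ and $|\xi|=1$.
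\end{itemize}
Note that $\alpha|\zeta|\le g^0\le\beta|\zeta|$. For $u\in GSBD(A)$ we define
\begin{align*}
\E_\eps(u,A)&=\int_Af(\tfrac x\eps,e(u))\dd x+\int_{J_u\cap A}g(\tfrac x\eps,[u],\nu_u)\dd\Hd,\\
\E^b_\eps(u,A)&=\int_Af(\tfrac x\eps,e(u))\dd x+\int_{J_u\cap A}g^0(\tfrac x\eps,[u],\nu_u)\dd\Hd,\\
\E^s_\eps(u,A)&=\int_Af^\infty(\tfrac x\eps,e(u))\dd x+\int_{J_u\cap A}g(\tfrac x\eps,[u],\nu_u)\dd\Hd .
\end{align*}
We put $\E_\eps(u)=\E_\eps(u,\Omega)$ on $GSBD(\Omega)$ and $\E_\eps(u)=+\infty$ for all other measurable $u\colon\Omega\to\R^d$. For bounded open $A$ and $\star\in\{b,s\}$, let
\[
\mm^\star_\eps(u,A)=\inf\big\{\E^\star_\eps(w,A)\colon w\in SBD(A),\ w=u\text{ near }\partial A\big\},\qquad\mm^\star=\mm_1^\star .
\]

\begin{theorem}[Homogenization]\label{th:main}
Assume {\rm(A1)--(A4)}. Suppose that for all $\xi\in\Sym$, $\zeta\in\R^d$, and $\nu\in\Sd$ the limits
\begin{equation}\label{eq:cell}
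\fh(\xi)=\lim_{t\to\infty}\frac{\mm^b(\ell_\xi,Q_t(tx))}{t^d},\qquad
\gh(\zeta,\nu)=\lim_{t\to\infty}\frac{\mm^s(u_{tx,\zeta,\nu},Q^\nu_t(tx))}{t^{d-1}}
\end{equation}
exist for every $x\in\R^d$ and do not depend on $x$. Set $\fh^\infty(\xi)=\limsup_{t\to\infty}\fh(t\xi)/t$. Then, as $\eps\to0$, $\E_\eps$ $\Gamma$-converges with respect to convergence in measure to
\[
\Eh(u)=\int_\Omega\fh(e(u))\dd x+\int_\Omega\fh^\infty\Big(\frac{{\rm d}\mu^c_u}{{\rm d}|\mu^c_u|}\Big)\dd|\mu^c_u|+\int_{J_u}\gh([u],\nu_u)\dd\Hd
\]
for $u\in GBD(\Omega)$, with $\Eh(u)=+\infty$ otherwise. The function $\fh$ is Lipschitz and symmetric quasiconvex, and with $M=2d^{3/2}\beta$,
\begin{equation}\label{eq:bounds}
\alpha|\xi|-\beta\le\fh(\xi)\le M|\xi|,\qquad\tfrac\alpha2(|\zeta|\wedge1)\le\gh(\zeta,\nu)\le\beta(|\zeta|\wedge1).
\end{equation}
\end{theorem}

\begin{corollary}[Effective strength]\label{cor:strength}
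In the setting of Theorem \ref{th:main}, $\gh(s\zeta,\nu)/s\to\fh^\infty(\zeta\odot\nu)$ as $s\to0^+$.
\end{corollary}

\subsection{Random and periodic media}

Let $(\Xi,\mathcal F,P)$ be a complete probability space with a measurable, $P$-preserving, ergodic action $(\tau_y)_{y\in\R^d}$. We call $f(\varpi,x,\xi)$ and $g(\varpi,x,\zeta,\nu)$ \emph{stationary} if they are measurable for the product of $\mathcal F$ with the Borel sets and
\[
f(\tau_y\varpi,x,\xi)=f(\varpi,x+y,\xi),\qquad g(\tau_y\varpi,x,\zeta,\nu)=g(\varpi,x+y,\zeta,\nu).
\]

\begin{theorem}[Stochastic homogenization]\label{th:random}
Let $f$ and $g$ be stationary. Assume that {\rm(A1)--(A4)} hold for every $\varpi$, with $\alpha,\beta$ independent of $\varpi$. Then there are deterministic $\fh$ and $\gh$ such that, almost surely, \eqref{eq:cell} holds for all $x,\xi,\zeta,\nu$. In particular, almost surely $\E_\eps$ $\Gamma$-converges to $\Eh$ on every bounded Lipschitz set.
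\end{theorem}

\begin{corollary}[Periodic homogenization]\label{cor:periodic}
If $f$ and $g$ satisfy {\rm(A1)--(A4)} and are $\mathbb Z^d$-periodic in $x$, then \eqref{eq:cell} holds and $\E_\eps$ $\Gamma$-converges to $\Eh$.
\end{corollary}

\begin{remark}[Scope of the results]
(i) The densities \eqref{eq:example} are admissible if $\mathbb C$, $\sigma$, $\kappa$ are Borel, bounded, and uniformly positive. In this case $f^\infty(x,\xi)=+\infty$ for $\xi\ne0$, so the second problem in \eqref{eq:cell} is posed among functions with $e(w)=0$. Bulk densities of linear growth with a uniform recession function are admissible as well.

(ii) The energies are not equicoercive for convergence in measure, since a detached piece can be moved arbitrarily far at bounded cost. We do not address the compactness of minimizers of boundary value problems, and we impose no non-interpenetration constraint.
\end{remark}

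\section{Preliminaries}\label{sec:prel}

\subsection{Generalized functions of bounded deformation}\label{sec:gbd}

For $n\in\Sd$ and $y\in n^\perp$ we use the slices $B^n_y=\{t\colon y+tn\in B\}$ and $u^n_y(t)=u(y+tn)\cdot n$. Integrals in $y$ refer to $\Hd$ on $n^\perp$. For every Borel set $\Gamma$ we have $\int\#\Gamma^n_y\dd y\le\Hd(\Gamma)$.

Let $U$ be bounded and open. A measurable $u\colon U\to\R^d$ belongs to $GBD(U)$ if there is a finite measure $\lambda_u$ with $|D_n\tau(u\cdot n)|\le\lambda_u$ for all $n\in\Sd$ and all $\tau\in C^1(\R)$ with $|\tau|\le\frac12$ and $0\le\tau'\le1$. We write $J^T_u=\{x\in J_u\colon|[u](x)|\ge T\}$ and recall the following facts from \cite{DM,DD2}.

\textbf{Slices and jumps:} The strain $e(u)$ is integrable, $J_u$ is countably rectifiable, and $\int_{J_u}|[u]|\wedge1\dd\Hd<\infty$. On each $C^1$ hypersurface, $u$ has one-sided approximate limits $\Hd$-a.e. For every $n$, almost every slice has finite total variation. It jumps only on $(J_u)^n_y$, by $[u]\cdot n$ up to the sign, and
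\[
\int|Du^n_y|\big((B\setminus J^1_u)^n_y\big)\dd y\le\lambda_u(B)\quad\text{for all Borel sets }B\subset U .
\]

\textbf{Cantor part:} There is a finite $\Sym$-valued measure $\mu^c_u$, singular with respect to $\Ld$ and vanishing on $\Hd$-$\sigma$-finite sets, such that
\begin{equation}\label{eq:slice}
\int Du^n_y(B^n_y)\dd y=\Big(\int_Be(u)\dd x+\mu^c_u(B)\Big)n\cdot n\quad\text{for all Borel sets }B\subset U\setminus J_u .
\end{equation}
It equals $E^cu$ for $u\in BD(U)$, and it vanishes exactly when $u\in GSBD(U)$.

\textbf{The space $BD$:} We use the standard theory in \cite{ACD,Bab,Tem}, including traces, the Korn--Poincar\'e inequality, the compact embedding into $L^1$, and approximate differentiability a.e. Every $z\in BD(\Omega)$ has an extension in $BD(\R^d)$ with $|Ez|(\partial\Omega)=0$. For $|E^cz|$-a.e.\ $x$,
\begin{equation}\label{eq:cantor}
\frac{|Ez|(B_\rho(x))}{\rho^d}\to\infty,\qquad\frac{|Ez|(B_\rho(x))}{\rho^{d-1}}\to0,\qquad\frac{{\rm d}Ez}{{\rm d}|Ez|}(x)=a\odot b
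\end{equation}
as $\rho\to0$, for some $a,b\ne0$. The last property is the theorem of {\sc De Philippis and Rindler} \cite{DR1}.

\subsection{Reduction to linear growth}

We need Alberti's construction \cite{Alb} with control on the position of the jumps.

\begin{lemma}[Trading strain for jumps]\label{lem:alberti}
Let $A$ be bounded and open, $F\in L^1(A;\Sym)$, $\eta>0$, and let $N$ be an $\Hd$-$\sigma$-finite Borel set. There is $\varphi\in SBV(\R^d;\R^d)$, vanishing outside $A$, with $e(\varphi)=F$ a.e.\ in $A$ and
\[
\|\varphi\|_{L^1}\le\eta,\qquad\int_{J_\varphi}|[\varphi]|\dd\Hd\le2d^{3/2}\|F\|_{L^1},\qquad\Hd(J_\varphi\cap N)=0 .
\]
\end{lemma}

\begin{proof}
Write $F=\sum_kF_k$ with $\sum_k\|F_k\|_{L^1}\le2\|F\|_{L^1}$, where $F_k$ is constant on each of finitely many cubes $q\subset\subset A$ of a grid and vanishes elsewhere. The grids can be taken as fine as we wish. We translate them so that their hyperplanes meet $N$ in $\Hd$-null sets, which excludes only countably many positions in each direction. On a cube $q$ with center $x_q$ set $\varphi_k(x)=F_k(x_q)(x-x_q)$, and let $\varphi_k=0$ elsewhere. Then $\int|[\varphi_k]|\dd\Hd\le d^{3/2}\|F_k\|_{L^1}$, and $\|\varphi_k\|_{L^1}$ is arbitrarily small. The series $\varphi=\sum_k\varphi_k$ converges in the $BV$ norm and has the required properties.
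\end{proof}

\begin{lemma}[Reduction]\label{lem:red}
Let $M=2d^{3/2}\beta$. Replacing $f$ by $f\wedge M|\xi|$ and $f^\infty$ by $f^\infty\wedge M|\xi|$ changes neither the lower and upper $\Gamma$-limits of $\E_\eps$ nor the minima in \eqref{eq:cell}.
\end{lemma}

\begin{proof}
The replacement can only decrease the energies. Conversely, given $u$, let $S=\{f(\frac x\eps,e(u))>M|e(u)|\}$ and apply Lemma \ref{lem:alberti} with $F=e(u)\chi_S$, $N=J_u$, and $\eta=\eps$. The function $u-\varphi$ has no strain on $S$ and the same jumps as $u$ on $J_u$. Its new jumps cost at most $M\int_S|e(u)|\dd x$. Hence its original energy is at most the modified energy of $u$.

In the cell problems we do the same, with $f^\infty$ in place of $f$ for $\mm^s$, inside a set $A'\subset\subset A$ outside which the competitor equals the datum. The layer $A\setminus A'$ costs nothing for $\mm^s$, and at most $\sup_xf(x,\xi)\,|A\setminus A'|$ for $\mm^b$. The latter is arbitrarily small.
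\end{proof}

From now on we therefore assume that
\begin{equation}\label{eq:lin}
\alpha|\xi|-\beta\le f(x,\xi)\le M|\xi|,\qquad\alpha|\xi|\le f^\infty(x,\xi)\le M|\xi| .
\end{equation}
By (A4), for each $\delta>0$ there is $c_\delta$ with $|f-f^\infty|\le\delta|\xi|+c_\delta$. After renaming the constants, this gives
\begin{equation}\label{eq:rec}
\E_\eps(u,A)\le(1+\delta)\E^s_\eps(u,A)+c_\delta|A|,\qquad\E^s_\eps(u,A)\le(1+\delta)\E_\eps(u,A)+c_\delta|A| .
\end{equation}

\subsection{Properties of the cell problems}

All energies are invariant under adding rigid motions. Moreover, pasting competitors shows that, for a Lipschitz function $v$ and finitely many disjoint open sets $A_i\subset A$,
\begin{equation}\label{eq:sub}
\mm^b_\eps(v,A)\le\sum\nolimits_i\mm^b_\eps(v,A_i)+M\|e(v)\|_\infty\big|A\setminus\textstyle\bigcup_iA_i\big| .
\end{equation}
For $R\in SO(d)$ we set
\[
X^b(\xi;x,t)=\frac{\mm^b(\ell_\xi,Q_t(x))}{t^d},\qquad X^s(\zeta,R;x,t)=\frac{\mm^s(u_{x,\zeta,Re_d},x+RQ_t)}{t^{d-1}} .
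\]

\begin{lemma}[Comparison]\label{lem:comp}
We have $|X^b(\xi;x,t)-X^b(\xi';x,t)|\le M|\xi-\xi'|$. There are $c_1,\eta_0>0$ depending on $d$, and $C$ depending on $d,\beta$, with the following property. If $\eta\le\eta_0$, $|x-x'|\le\eta t$, and $(1+c_1\eta)t\le t'\le(1+2c_1\eta)t$, then
\begin{align*}
X^b(\xi;x',t')&\le X^b(\xi;x,t)+C|\xi|\eta,\\
X^s(\zeta',R';x',t')&\le X^s(\zeta,R;x,t)+C\eta\qquad\text{whenever }|\zeta-\zeta'|+|R-R'|\le\eta .
\end{align*}
\end{lemma}

\begin{proof}
Let $w$ be a competitor for $\xi$ on $Q=Q_t(x)$, with $w=\ell_\xi$ outside $A'\subset\subset Q$. Apply Lemma \ref{lem:alberti} on $A'$ with $F=\xi'-\xi$ and $N=J_w$. Then $w+\ell_{\xi'-\xi}-\varphi$ is a competitor for $\xi'$. Its energy exceeds that of $w$ by at most $M|\xi-\xi'||Q|+M|\xi'||Q\setminus A'|$. Letting $A'$ exhaust $Q$ gives the first claim.

For $c_1$ large, the cube of side $t$ is compactly contained in the cube of side $t'$. The estimate for $X^b$ follows from \eqref{eq:sub}. For $X^s$, extend a competitor on the smaller cube by the datum of the larger one. On the boundary of the smaller cube the two data differ by at most $\eta$, except on a set of measure $C\eta t^{d-1}$. The part of the new jump plane lying between the cubes has measure at most $C\eta t^{d-1}$. We conclude by (A2).
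\end{proof}

Now assume \eqref{eq:cell}. The substitutions $u(\eps\,\cdot)/\eps$ and $u(\eps\,\cdot)$ show that, for fixed $x$ and $\rho$,
\begin{equation}\label{eq:scaled}
\mm^b_\eps(\ell_\xi,Q_\rho(x))\to\rho^d\fh(\xi),\qquad\mm^s_\eps(u_{x,\zeta,\nu},Q^\nu_\rho(x))\to\rho^{d-1}\gh(\zeta,\nu)\qquad\text{as }\eps\to0 .
\end{equation}

\begin{lemma}[Homogenized densities]\label{lem:dens}
The function $\gh$ is Borel, $\fh$ is $M$-Lipschitz and symmetric quasiconvex, and \eqref{eq:bounds} holds. For $\xi=a\odot b$, the $\limsup$ defining $\fh^\infty(\xi)$ is a limit. For every bounded open $A$ with $|\partial A|=0$,
\begin{equation}\label{eq:box}
\liminf_{\eps\to0}\mm^b_\eps(\ell_\xi,A)\ge\fh(\xi)|A| .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:comp}, $\fh$ is $M$-Lipschitz and $\gh$ is a continuous function of $(\zeta,R_\nu)$. The upper bounds in \eqref{eq:bounds} follow by testing with the data. The lower bound for $\fh$ follows from $|Ew|(Q)\ge|Ew(Q)|=|\xi||Q|$ for competitors $w$ on a cube $Q$. For $\gh$, choose $n\in\Sd$ with $|n\cdot\nu|\ge1/\sqrt2$ and $|n\cdot\zeta|\ge|\zeta|/\sqrt2$. On each line parallel to $n$ which crosses the jump plane inside the cube, $w\cdot n$ changes by $\pm\zeta\cdot n$. Integrating over these lines gives $\gh\ge\alpha|n\cdot\nu|(|\zeta\cdot n|\wedge1)$.

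Let $v$ be continuous and piecewise affine. Filling an open set $A$ with cubes on which $v$ is affine, we get from \eqref{eq:sub} and \eqref{eq:scaled} that
\begin{equation}\label{eq:fill}
\limsup_{\eps\to0}\mm^b_\eps(v,A)\le\int_A\fh(e(v))\dd x .
\end{equation}
If $A=Q_1$ and $v=\ell_\xi$ near $\partial Q_1$, the left-hand side is $\fh(\xi)$. This proves symmetric quasiconvexity. In particular, $t\mapsto\fh(t\,a\odot b)$ is convex, so $\fh(t\,a\odot b)/t$ converges. For \eqref{eq:box}, take a cube $Q\supset\supset A$, use $\mm^b_\eps(\ell_\xi,Q)\le\mm^b_\eps(\ell_\xi,A)+\mm^b_\eps(\ell_\xi,Q\setminus\overline A)$, and apply \eqref{eq:fill} to the last term.
\end{proof}

\section{A truncation theorem in $GBD$}\label{sec:trunc}

This section provides the substitute for truncation. We formulate it under a hypothesis on slices only, since this hypothesis is preserved when pieces of the function are cut out.

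\begin{definition}[Admissible triples]
Let $u\colon U\to\R^d$ be measurable, let $\Gamma\subset U$ be a Borel set with $\Hd(\Gamma)<\infty$, and let $\mu\ge0$ be a finite measure on $U$. We call $(u,\Gamma,\mu)$ \emph{admissible} if, for every $n\in\Sd$, we have $u^n_y\in BV_{\rm loc}((U\setminus\Gamma)^n_y)$ for a.e.\ $y$ and
\[
\int|Du^n_y|\big((B\setminus\Gamma)^n_y\big)\dd y\le\mu(B)\quad\text{for all Borel sets }B\subset U .
\]
\end{definition}

If $u\in GBD(U)$ and $T\ge1$, then $(u,J_u^T,\lambda_u+T\Hd\res J^1_u)$ is admissible. If $u\in GSBD(U)$ and $T>0$, then $(u,J_u^T,\mu)$ is admissible for
\begin{equation}\label{eq:mu}
\mu=|e(u)|\Ld+|[u]|\,\Hd\res(J_u\setminus J_u^T).
\end{equation}

\begin{theorem}[Truncation]\label{th:trunc}
Let $U$ be bounded and open, let $U'\subset\subset U$ be a connected Lipschitz open set, and let $\delta\in(0,1]$. There are $C_\delta=C_\delta(d)$ and $s_0=s_0(\delta,U,U')>0$ such that the following holds. For every admissible triple with $\Hd(\Gamma)\le s_0$ there are $z\in BD(U')$ and a countable union $\omega$ of closed balls, with radii $r_i$, such that
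\begin{itemize}
\item[(i)] $\sum_ir_i^{d-1}\le C_\delta\Hd(\Gamma)$ and $\Hd(\Gamma\setminus\omega)=0$, and $\omega$ lies within distance $C_\delta\Hd(\Gamma)^{1/(d-1)}$ of $\Gamma$;
\item[(ii)] $z=u$ a.e.\ in $U'\setminus\omega$;
\item[(iii)] $|Ez|(U'\cap\omega)\le\delta\,\mu(U)$ and $|Ez|(U')\le C(d)\,\mu(U)$;
\item[(iv)] $z\in SBD(U')$ if $\mu$ has the form \eqref{eq:mu}.
\end{itemize}
\end{theorem}

The essential point is that $\delta$ in (iii) is arbitrary, although $\mu$ may be concentrated on $\omega$. If $U$ and $U'$ are dilated by a factor $\rho$, the statement holds with $s_0\rho^{d-1}$ in place of $s_0$.

\subsection{Proof of the truncation theorem}

We begin with a weak version of the inequalities in \cite{CCF,CC}, and include its short proof.

\begin{lemma}[Korn--Poincar\'e inequality in measure]\label{lem:korn}
For $\kappa\in(0,1)$ there are $\theta_\kappa,C_\kappa>0$ with the following property. If $(u,\Gamma,\mu)$ is admissible, $B\subset U$ is a ball of radius $r$, and $\Hd(\Gamma\cap B)\le\theta_\kappa r^{d-1}$, then there is a rigid motion $a$ with
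\[
\big|\{x\in B\colon|u(x)-a(x)|>C_\kappa r^{1-d}\mu(B)\}\big|\le\kappa|B| .
\]
\end{lemma}

\begin{proof}
By scaling, let $r=1$. For $\Lambda>1$ put $m=2\Lambda\mu(B)$ and
\[
Z=\{(x,x')\in B\times B\colon|(u(x')-u(x))\cdot(x'-x)|>m\}.
\]
Fix $h\ne0$. Up to a null set, $(x,x+h)\in Z$ is only possible if the line through $x$ parallel to $h$ meets $\Gamma\cap B$, or if the slice of $u$ on this line has variation larger than $\Lambda\mu(B)$ in $B$. These lines have measure at most $\theta_\kappa+1/\Lambda$. Integrating in $h$, we find $\mathcal L^{2d}(Z)\le C(\theta_\kappa+1/\Lambda)$.

Fix small balls $D_0,\dots,D_d\subset B$ around the vertices of a nondegenerate simplex, and let $Z_x=\{x'\colon(x,x')\in Z\}$. We average $\sum_{i<j}\chi_Z(x_i,x_j)+\sum_i|Z_{x_i}|$ over $D_0\times\dots\times D_d$. For $\theta_\kappa$ small and $\Lambda$ large, this yields $x_i\in D_i$ with $(x_i,x_j)\notin Z$ for all $i,j$ and $\sum_i|Z_{x_i}|\le\kappa|B|$.

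Let $\ell$ be the affine map with $\ell(x_i)=u(x_i)$. Then $|e(\ell)(x_i-x_j)\cdot(x_i-x_j)|\le m$, and polarization gives $|e(\ell)|\le Cm$. So there is a rigid motion $a$ with $|u(x_i)-a(x_i)|\le Cm$ for all $i$. Since $(a(x)-a(x_i))\cdot(x-x_i)=0$, every $x\in B\setminus\bigcup_iZ_{x_i}$ satisfies $|(u(x)-a(x))\cdot(x-x_i)|\le Cm$ for all $i$. Subtracting these inequalities and using that the vectors $x_i-x_0$ form a basis, we get $|u(x)-a(x)|\le Cm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trunc}]
We first construct nested exceptional sets and select a good layer (Step 1). We then interpolate between local rigid motions (Step 2) and pass to the limit (Steps 3 and 4). Throughout, $C$ depends only on $d$. Fix $\kappa=5^{-d}/4$ and a small constant $\theta\le11^{1-d}\theta_\kappa$ depending only on $d$.

\emph{Step 1: Nested exceptional sets.} Set $\Gamma_0=\Gamma$. Given $\Gamma_{k-1}$, let
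\[
O_k=\{x\in\R^d\colon\Hd(\Gamma_{k-1}\cap B_r(x))>\theta r^{d-1}\text{ for some }r>0\}.
\]
By Vitali's covering lemma, $O_k$ is covered by countably many open balls which meet $\Gamma_{k-1}$ and whose radii satisfy $\sum_ir_i^{d-1}\le5^{d-1}\theta^{-1}\Hd(\Gamma_{k-1})$. Let $\omega_k^\circ$ be the union of these balls, $\omega_k$ the union of their closures, and $\Gamma_k$ the union of their boundaries. Then $\Hd(\Gamma_k)\le C^k\Hd(\Gamma)$.

For small $\theta$, the lower bound on upper densities \cite[Section 2.9]{AFP} gives $\Hd(\Gamma\setminus O_1)=0$. Moreover, $\omega_k\subset O_{k+1}$: if $x$ lies in a closed ball of radius $r$ of the $k$-th family, then $B_{3r}(x)$ contains the boundary of that ball. Thus the sets $\omega_k$ increase. Given an integer $K$, we can choose $k\in\{1,\dots,K\}$ with
\begin{equation}\label{eq:layer}
\mu\big(U\cap(\omega_{k+1}\setminus\omega_k)\big)\le\mu(U)/K .
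\end{equation}
Put $\omega=\omega_{k+1}$ and $\omega^\circ=\omega^\circ_{k+1}$. Then (i) holds with a constant depending on $d$ and $K$.

Let $\tilde u=u\chi_{U\setminus\omega_k}$ and $\tilde\mu=\mu\res(U\setminus\omega_k)$. Almost every line in a given direction meets only finitely many balls of $\omega_k$, and meets $\Gamma$ only inside $\omega_k$. On such a line, each interval avoiding $\Gamma_k$ either lies in $\omega_k$, where $\tilde u=0$, or avoids both $\omega_k$ and $\Gamma$. Hence $(\tilde u,\Gamma_k\cap U,\tilde\mu)$ is admissible.

\emph{Step 2: Interpolation of rigid motions.} Let $G=\R^d\setminus\omega^\circ$ and, for $h>0$, let $d_h=\max\{{\rm dist}(\cdot,G),h\}$. Choose a maximal family of points $x_j$ such that the balls $B_{\varrho_j/3}(x_j)$, with $\varrho_j=d_h(x_j)/20$, are disjoint. As $d_h$ is $1$-Lipschitz, the balls $B_{\varrho_j}(x_j)$ cover $\R^d$, the balls $B_j=B_{2\varrho_j}(x_j)$ have bounded overlap, and
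\begin{equation}\label{eq:radii}
18\varrho_j\le d_h\le22\varrho_j\quad\text{on }B_j .
\end{equation}
Let $(\varphi_j)_j$ be a smooth partition of unity with $\varphi_j$ supported in $B_{3\varrho_j/2}(x_j)$ and $|\nabla\varphi_j|\le C/\varrho_j$. We have ${\rm dist}(\cdot,G)\le C|\omega|^{1/d}$. Therefore, for $s_0$ and $h$ small, $|U'\cap G|>0$ and every $B_j$ meeting $U'$ lies in $U$. We only consider these balls.

Each $B_j$ is contained in $B_{22\varrho_j}(y)$ for some $y\in G$. Since $y\notin O_{k+1}$, we get $\Hd(\Gamma_k\cap B_j)\le\theta_\kappa(2\varrho_j)^{d-1}$. Let $a_j$ be the rigid motion given by Lemma \ref{lem:korn} for $\tilde u$ on $B_j$, and set
\[
z_h=\sum\nolimits_j\varphi_ja_j\quad\text{on }U' .
\]
Suppose that $x$ lies in the supports of $\varphi_i$ and $\varphi_j$. By \eqref{eq:radii}, the ball with center $x$ and radius $\frac12(\varrho_i\wedge\varrho_j)$ fills a fraction at least $5^{-d}$ of both $B_i$ and $B_j$. By the choice of $\kappa$, on half of this ball
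\[
|a_i-a_j|\le C\varrho_j^{1-d}\big(\tilde\mu(B_i)+\tilde\mu(B_j)\big).
\]
As $a_i-a_j$ is affine, the same bound holds at $x$ with a larger constant. From $e(z_h)=\sum_i(a_i-a_j)\odot\nabla\varphi_i$ we deduce
\begin{equation}\label{eq:point}
|e(z_h)(x)|\le C\sum_{j\colon x\in B_j}\varrho_j^{-d}\tilde\mu(B_j).
\end{equation}
By bounded overlap and \eqref{eq:radii}, every open set $A\subset U'$ satisfies
\begin{equation}\label{eq:local}
\int_A|e(z_h)|\dd x\le C\tilde\mu(U\cap A^h),\qquad\text{where }A^h=\bigcup_{x\in A}B_{d_h(x)/4}(x).
\end{equation}

\emph{Step 3: The limit $h\to0$.} Let $x\in U'\cap G$ be a point of approximate continuity of $\tilde u$ with $r^{1-d}\tilde\mu(B_r(x))\to0$ as $r\to0$. Almost every point of $U'\cap G$ has these properties. The balls $B_j$ containing $x$ have radius comparable to $h$. On half of each of them, $|a_j-\tilde u(x)|$ is bounded by a quantity tending to $0$ with $h$, and the same then holds on all of $B_j$. Therefore $z_h(x)\to\tilde u(x)=u(x)$.

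By \eqref{eq:local} and the compact embedding, $z_h$ is precompact in $L^1(U')$ up to rigid motions. These rigid motions stay bounded, because $z_h$ converges a.e.\ on a set of positive measure. Thus a subsequence converges in $L^1(U')$ to some $z\in BD(U')$ with $|Ez|(U')\le C\mu(U)$, and (ii) holds.

\emph{Step 4: The strain on the exceptional set.} If $A\subset\subset U'\cap\omega^\circ$ and $h<{\rm dist}(A,G)$, then $A^h\subset\omega^\circ$, and $e(z_h)$ is bounded on $A$ independently of $h$ by \eqref{eq:point}. Hence $Ez$ is absolutely continuous in $U'\cap\omega^\circ$, and $|Ez|(U'\cap\omega^\circ)\le C\tilde\mu(U\cap\omega^\circ)$.

Let $H\subset U'\cap G$ be compact, let $A$ be its $r$-neighborhood, and let $h<r$. Then $A^h$ lies in the $2r$-neighborhood of $H$. Letting $h\to0$ and then $r\to0$ in \eqref{eq:local}, we find $|Ez|(H)\le C\tilde\mu(H)$. So $|Ez|\le C\tilde\mu$ on $U'\cap G$. Together with \eqref{eq:layer}, the two estimates give
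\[
|Ez|(U'\cap\omega)\le C\tilde\mu(U\cap\omega)\le C\mu(U)/K .
\]
Choosing $K\ge C/\delta$ proves (iii). Finally, $E^cz$ is singular with respect to every measure of the form \eqref{eq:mu}, which yields (iv).
\end{proof}

\begin{lemma}[Locality]\label{lem:loc}
In Theorem \ref{th:trunc}, let $u\in GBD(U)$. Then $\omega$ has density $0$ at $\Hd$-a.e.\ point outside $\omega$. On $U'\setminus\omega$ we have $e(z)=e(u)$ a.e.\ and $E^cz=\mu^c_u$, and the jump sets, normals, and traces of $z$ and $u$ agree up to an $\Hd$-null set.
\end{lemma}

\begin{proof}
Let $B^i$ be the balls of $\omega$, and let $\sigma_N=\sum_{i>N}\Hd\res\partial B^i$. If $x\notin\omega$, each $B^i$ covers at most half of $B_r(x)$. The relative isoperimetric inequality then gives $|\omega\cap B_r(x)|\le Cr\sigma_N(B_r(x))$ for $r$ so small that $B_r(x)$ avoids the first $N$ balls. By \cite[Theorem 2.56]{AFP}, the points outside $\omega$ at which $\omega$ has upper density larger than $\eta$ form a set of $\Hd$-measure at most $C\sigma_N(\R^d)/\eta$. This tends to $0$ as $N\to\infty$. The first claim follows, and with it the claim on the jumps.

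On almost every line, $z=u$ a.e.\ outside finitely many closed intervals contained in $\omega$. Applying \eqref{eq:slice} to $u$ and $z$ on subsets of $U'\setminus(\omega\cup J_u\cup J_z)$ proves the remaining claims.
\end{proof}

\subsection{Two approximation results}

\begin{corollary}[Approximation of $GBD$ by $BD$]\label{cor:lusin}
Let $u\in GBD(\Omega)$ and $\eta>0$.
\begin{itemize}
\item[(i)] There are $z\in BD(\Omega)$ and a union $\omega$ of closed balls with $\sum_ir_i^{d-1}\le\eta$ such that $z=u$ a.e.\ in $\Omega\setminus\omega$, and the conclusions of Lemma \ref{lem:loc} hold in $\Omega$.
\item[(ii)] There is $v\in BD(\Omega)$ with $|\{v\ne u\}|\le\eta$ and $\Eh(v)\le\Eh(u)+\eta$. If $u\in GSBD(\Omega)$ and $\eps>0$, there is $v\in SBD(\Omega)$ with $|\{v\ne u\}|\le\eta$ and $\E_\eps(v)\le\E_\eps(u)+\eta$.
\end{itemize}
\end{corollary}

\begin{proof}
Take balls $U'\subset\subset U$ with $\Omega\subset\subset U'$, and extend $u$ by zero. By slicing, the extension lies in $GBD(U)$, and in $GSBD(U)$ if $u\in GSBD(\Omega)$. Since $\Hd(J_u^T)\to0$ as $T\to\infty$, Theorem \ref{th:trunc} with $\delta=1$ and $\Gamma=J^T_u$ gives (i) for large $T$. If $u\in GSBD(\Omega)$, we use \eqref{eq:mu} and obtain $z\in SBD(\Omega)$.

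Let $\omega^N$ be the union of the first $N$ balls, and let $v=z\chi_{\Omega\setminus\omega^N}\in BD(\Omega)$. Outside $\omega$ the energies of $v$ and $u$ agree by Lemma \ref{lem:loc}. On $\omega^N$ the energy of $v$ is at most $C\beta\sum_ir_i^{d-1}$, because the surface densities are bounded by $\beta$. On $\omega\setminus\omega^N$ it is at most $C|Ez|(\Omega\cap\omega\setminus\omega^N)$, which tends to $0$ as $N\to\infty$. Starting from a smaller $\eta$ in (i), we get (ii).
\end{proof}

\begin{corollary}[Removal of large jumps]\label{cor:large}
Let $U'\subset\subset U$ be open rectangular boxes, $\delta\in(0,1)$, and $\Lambda>0$. There is $s_1>0$ with the following property. Let $x\in\R^d$, $\eps,\rho>0$, and $t\ge1$ with $t\rho\le s_1$. Let $u\in SBD(x+\rho U)$ satisfy
\[
E_*:=\min\{\E_\eps(u,x+\rho U),\,\E^b_\eps(u,x+\rho U)\}\le\Lambda t\rho^d .
\]
Then there is $z\in SBD(x+\rho U')$ with
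\[
\max\{\E_\eps(z,x+\rho U'),\,\E^b_\eps(z,x+\rho U')\}\le E_*+\delta t\rho^d,\qquad|Ez|(x+\rho U')\le Ct\rho^d,
\]
where $C$ depends only on $d,\alpha,\beta,\Lambda,|U|$. Moreover, $z=u$ a.e.\ outside a set of measure at most $\delta\rho^d$ which lies within distance $\delta\rho$ of $J_u$.
\end{corollary}

\begin{proof}
Let $T\in(0,1)$, let $\Gamma=J_u^T$, and let $\mu$ be as in \eqref{eq:mu}. By the lower bounds on $f$, $g$, and $g^0$,
\[
\mu(x+\rho U)\le\frac{\Lambda+\beta|U|}\alpha\,t\rho^d,\qquad\Hd(\Gamma)\le\frac{\Lambda s_1}{\alpha T}\,\rho^{d-1}.
\]
For small $s_1$ we can apply Theorem \ref{th:trunc} with a parameter $\delta'$. Outside $\omega$, $z$ has the strain and the jumps of $u$, and these jumps are smaller than $T$. By (A3), the two energies differ there by at most $\vartheta(T)\Lambda t\rho^d/\alpha$. On $\omega$, each energy of $z$ is at most $(M+\sqrt2\beta)\,\delta'\mu(x+\rho U)$. It suffices to choose first $T$ and $\delta'$, and then $s_1$, sufficiently small.
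\end{proof}

\section{Identification of the $\Gamma$-limit}\label{sec:ident}

In this section we prove Theorem \ref{th:main}. The properties of $\fh$ and $\gh$ were established in Lemma \ref{lem:dens}. The lower bound occupies Subsections \ref{sec:surf} and \ref{sec:diff}, and the upper bound Subsection \ref{sec:upper}.

For the lower bound, let $\eps_k\to0$, and let $u_k\to u$ in measure with $\E_{\eps_k}(u_k)$ converging to a finite limit. By Corollary \ref{cor:lusin}(ii) we may assume $u_k\in SBD(\Omega)$. Along a subsequence, the measures $\lambda_k=\E_{\eps_k}(u_k,\cdot)$ converge weakly$^*$ in $\Omega$ to a finite measure $\lambda$, with $\lambda(\Omega)\le\lim_k\E_{\eps_k}(u_k)$. For $\tau$ and $n$ as in the definition of $GBD$, slicing gives
\[
|D_n\tau(u_k\cdot n)|\le|e(u_k)|\Ld+(|[u_k]|\wedge1)\Hd\res J_{u_k}\le\alpha^{-1}(\lambda_k+\beta\Ld).
\]
Passing to the limit, we find $u\in GBD(\Omega)$. The three terms of $\Eh(u)$ are carried by mutually singular measures. It is therefore enough to bound $\lambda$ from below by each of them separately.

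\subsection{Lower bound: surface part}\label{sec:surf}

Each set $J_u^{1/m}$ is rectifiable and has finite measure. Hence, for $\Hd$-a.e.\ $x\in J_u$, the density of $\lambda$ with respect to $\Hd\res J_u$ equals $\lim_{\rho\to0}\rho^{1-d}\lambda(\overline{Q^\nu_\rho(x)})$, where $\nu=\nu_u(x)$. Fix such a point, and let $\zeta=[u](x)$, $\bar u=u^-(x)+u_{x,\zeta,\nu}$, and $Q=Q^\nu_\rho(x)$.

Let $\sigma\in(0,1)$. By Fubini's theorem there is a concentric cube $Q^k$, with side between $\sigma\rho$ and $\rho$, on whose boundary the traces of $u_k$ coincide with $u_k$ and
\[
\int_{\partial Q^k}|u_k-\bar u|\wedge1\dd\Hd\le\frac2{(1-\sigma)\rho}\int_Q|u_k-\bar u|\wedge1\dd x .
\]
The function equal to $u_k$ in $Q^k$ and to $\bar u$ elsewhere is a competitor for $\mm^s_{\eps_k}(\bar u,Q)$. We estimate its energy by (A2) and \eqref{eq:rec}, let $k\to\infty$, and use \eqref{eq:scaled}. This gives
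\[
\gh(\zeta,\nu)\le(1+\delta)\frac{\lambda(\overline Q)}{\rho^{d-1}}+c_\delta\rho+\beta(1-\sigma^{d-1})+\frac{2\beta}{(1-\sigma)\rho^d}\int_Q|u-\bar u|\wedge1\dd x .
\]
The last term vanishes as $\rho\to0$, since $x$ is a jump point. Letting then $\delta\to0$ and $\sigma\to1$, we obtain $\lambda\ge\gh([u],\nu_u)\Hd\res J_u$.

\subsection{Lower bound: bulk and Cantor part}\label{sec:diff}

Both parts follow from one blow-up estimate. For a rectangular box $R$, of any orientation, we denote by $R_s$ its dilation by the factor $s$ about its center.

\begin{proposition}[Blow-up estimate]\label{prop:blow}
Let $x\in\Omega$, $\rho_j\to0$, and $t_j\ge1$ with $t_j\rho_j\to0$, and let $a_j$ be rigid motions. Suppose that
\[
\frac{u(x+\rho_j\,\cdot)-a_j}{t_j\rho_j}\to w\ \text{ locally in measure},\qquad\frac{\lambda(x+\rho_j\,\cdot)}{t_j\rho_j^d}\overset*\rightharpoonup\lambda^\infty\ \text{ locally in }\R^d .
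\]
Let $R$ be an open box and $\ell$ an affine map with $e(\ell)=\xi$, and suppose that $\int_{\partial R_s}|w-\ell|\dd\Hd\to D$ as $s\to1^+$. Then
\[
\lambda^\infty(\overline R)\ge|R|\liminf_{j\to\infty}\frac{\fh(t_j\xi)}{t_j}-\beta D .
\]
\end{proposition}

\begin{proof}
Fix $\sigma>1$, and let $U'=R_\sigma$ and $U=R_{2\sigma-1}$. By \eqref{eq:box} and a diagonal argument we choose $k(j)$ such that, with $v_j=u_{k(j)}$ and $\eps_j'=\eps_{k(j)}$,
\begin{gather*}
\frac{v_j(x+\rho_j\,\cdot)-a_j}{t_j\rho_j}\to w\ \text{ in measure on }U,\qquad\limsup_{j\to\infty}\frac{\E_{\eps'_j}(v_j,x+\rho_jU)}{t_j\rho_j^d}\le\lambda^\infty(\overline U),\\
\mm^b_{\eps'_j}(\ell_{t_j\xi},x+\rho_jU')\ge\big(\fh(t_j\xi)|U'|-\tfrac1j\big)\rho_j^d .
\end{gather*}
As $t_j\rho_j\to0$, we can apply Corollary \ref{cor:large} with parameters $\delta_j$ tending to $0$ slowly enough. We obtain $z_j$ with
\[
\limsup_{j\to\infty}\frac{\E^b_{\eps'_j}(z_j,x+\rho_jU')}{t_j\rho_j^d}\le\lambda^\infty(\overline U).
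\]
The functions $\tilde z_j=(z_j(x+\rho_j\,\cdot)-a_j)/(t_j\rho_j)$ converge to $w$ in measure, and $|E\tilde z_j|(U')$ is bounded. By the compact embedding they converge in $L^1(U')$. Fubini's theorem thus provides $s_j\in(1,\sigma)$ such that the traces of $\tilde z_j$ on $\partial R_{s_j}$ coincide with $\tilde z_j$ and
\[
\limsup_{j\to\infty}\int_{\partial R_{s_j}}|\tilde z_j-\ell|\dd\Hd\le D_\sigma:=\sup_{1<s<\sigma}\int_{\partial R_s}|w-\ell|\dd\Hd .
\]
We replace $\tilde z_j$ by $\ell$ outside $R_{s_j}$ and scale back. Up to a rigid motion, this gives a competitor for $\mm^b_{\eps'_j}(\ell_{t_j\xi},x+\rho_jU')$. Using $g^0\le\beta|\zeta|$ and \eqref{eq:lin}, we get
\[
|R|\liminf_{j\to\infty}\frac{\fh(t_j\xi)}{t_j}\le\lambda^\infty(\overline U)+\beta D_\sigma+M|\xi|\,|R_\sigma\setminus R| .
\]
The claim follows as $\sigma\to1$.
\end{proof}

We apply Corollary \ref{cor:lusin}(i) with a sequence $\eta\to0$. The intersection of the resulting sets $\omega$ is $\Hd$-null, and so is null for $\Ld$ and $|\mu^c_u|$. Hence it suffices to prove the lower bound on $\Omega\setminus\omega$ for one pair $(z,\omega)$. There we have $e(u)=e(z)$ and $\mu^c_u=E^cz$. We may restrict to points $x$ at which $\omega$ has density $0$. At such points, the blow-ups of $u$ and $z$ have the same limits in measure.

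\emph{Step 1: Bulk part.} For $\Ld$-a.e.\ such $x$, the function $z$ is approximately differentiable at $x$ and $\frac{{\rm d}\lambda}{{\rm d}\Ld}(x)$ exists and is finite. We apply Proposition \ref{prop:blow} with $t_j=1$, $a_j=z(x)$, $w(y)=\ell(y)=\nabla z(x)y$, and $\lambda^\infty=\frac{{\rm d}\lambda}{{\rm d}\Ld}(x)\Ld$. This yields $\frac{{\rm d}\lambda}{{\rm d}\Ld}(x)\ge\fh(e(u)(x))$.

\emph{Step 2: Tangent measures at Cantor points.} For $|E^cz|$-a.e.\ $x$, \eqref{eq:cantor} holds with polar $P=a\odot b$. Moreover, for some finite $\Theta=\frac{{\rm d}\lambda}{{\rm d}|Ez|}(x)$, the total variations of $Ez-P|Ez|$ and $\lambda-\Theta|Ez|$ on $B_\rho(x)$ are $o(|Ez|(B_\rho(x)))$.

Recall that a tangent measure of $|Ez|$ at $x$ is a nonzero local weak$^*$ limit $\gamma$ of $c_j|Ez|(x+\rho_j\,\cdot)$, with $c_j>0$ and $\rho_j\to0$. A Radon measure has tangent measures at almost every point \cite[Theorem 2.5]{Pre}. Furthermore, at almost every point, all tangent measures of a tangent measure, taken at points of its support, are again tangent measures \cite[Theorem 14.16]{Mat}. We take $x$ with these properties for $|Ez|$.

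Given a tangent measure $\gamma$, set $t_j=(c_j\rho_j^d)^{-1}$. By \eqref{eq:cantor}, $t_j\to\infty$ and $t_j\rho_j\to0$. For suitable rigid motions $a_j$, a subsequence of $(z(x+\rho_j\,\cdot)-a_j)/(t_j\rho_j)$ converges in $L^1_{\rm loc}$ to some $w$ with
\begin{equation}\label{eq:tangent}
Ew=P\gamma,\qquad\text{and we have }\lambda^\infty=\Theta\gamma .
\end{equation}

We claim that $\gamma$ can be chosen to depend only on $y\cdot a$ or only on $y\cdot b$; compare \cite{DR2,CFV}. A change of variables $w\mapsto L^Tw(L\,\cdot)$ reduces this to the cases $P=\pm e_1\odot e_1$ and $P=e_1\odot e_2$. We use the compatibility conditions
\[
\partial_{kl}(Ew)_{ij}+\partial_{ij}(Ew)_{kl}-\partial_{ik}(Ew)_{jl}-\partial_{jl}(Ew)_{ik}=0 .
\]
In the first case they give $\partial_{kl}\gamma=0$ for $k,l\ge2$. As $\gamma\ge0$ on all of $\R^d$, it depends only on $y_1$. In the second case they give $\partial_{12}\gamma=0$ and $\nabla\partial_l\gamma=0$ for $l\ge3$. Positivity again forces $\partial_l\gamma=0$ for $l\ge3$. Thus $\gamma=\kappa_1(y_1)+\kappa_2(y_2)$ with signed Radon measures $\kappa_1,\kappa_2$ on $\R$.

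If both are absolutely continuous, then $\Ld$ is a tangent measure of $\gamma$ at a Lebesgue point with positive density. Otherwise, say $\kappa_1$ has a singular part. Choose a Lebesgue point $y_1$ of the sign of $\kappa_1$ at which $|\kappa_1|$ has infinite density and possesses a tangent measure. Choose $y_2$ at which $|\kappa_2|$ has finite upper density. In the blow-up at a point with these first two coordinates, the contribution of $\kappa_2$ vanishes. So $\gamma$ has a tangent measure depending only on the first variable. This proves the claim.

\emph{Step 3: Cantor part.} By Step 2, after exchanging and rescaling $a$ and $b$, we may assume that $|a|=1$ and $\gamma=\kappa(y\cdot a)$ for a nonzero measure $\kappa\ge0$ on $\R$. By \eqref{eq:tangent}, $w(y)=\psi(y\cdot a)\,b+a_0(y)$, where $\psi'=\kappa$ and $a_0$ is a rigid motion.

Choose an interval $I$ with $\kappa(I)>0$ whose endpoints are not atoms of $\kappa$. Let $R$ be a box with $\{y\cdot a\colon y\in R\}=I$ whose cross-section orthogonal to $a$ is a cube of side $L$. Let $\bar\psi$ be the affine function agreeing with $\psi$ on $\partial I$, and let $\ell(y)=\bar\psi(y\cdot a)\,b+a_0(y)$. Then $e(\ell)=\frac{\kappa(I)}{|I|}P$, where $|I|$ is the length of $I$. Since $w=\ell$ on the two faces normal to $a$, we have $D\le2(d-1)|b|\,\kappa(I)|I|L^{d-2}$. Proposition \ref{prop:blow} and Lemma \ref{lem:dens} give
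\[
\Theta\,\kappa(I)L^{d-1}\ge\fh^\infty(P)\,\kappa(I)L^{d-1}-2(d-1)\beta|b|\,\kappa(I)|I|L^{d-2}.
\]
Letting $L\to\infty$, we get $\Theta\ge\fh^\infty(P)$. This completes the proof of the lower bound.

\subsection{Upper bound}\label{sec:upper}

The functional
\[
\E''(u)=\sup_{\eta>0}\,\limsup_{\eps\to0}\,\inf\Big\{\E_\eps(v)\colon\int_\Omega|v-u|\wedge1\dd x<\eta\Big\}
\]
is lower semicontinuous for convergence in measure. By Corollary \ref{cor:lusin}(ii), it suffices to prove $\E''(z)\le\Eh(z)$ for $z\in BD(\Omega)$. We extend $z$ to $\R^d$ with $|Ez|(\partial\Omega)=0$, and take mollifications $z_m$ with $\sum_m\|z_m-z\|_{L^1(\Omega)}<\infty$. Fix $\delta\in(0,1)$, and let $c_\delta$ be as in \eqref{eq:rec}.

\emph{Step 1: Covering the jump set.} For $x\in J_z$ put $\bar u_x=z^-(x)+u_{x,[z](x),\nu_z(x)}$. For $\Hd$-a.e.\ $x\in J_z$, the cubes $Q=Q^{\nu_z(x)}_r(x)$ satisfy, as $r\to0$,
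\begin{gather*}
r^{1-d}|Ez|(Q)\to|[z](x)\odot\nu_z(x)|>0,\qquad r^{-d}\int_Q|z-\bar u_x|\dd y\to0,\\
r^{1-d}\int_{J_z\cap Q}\gh([z],\nu_z)\dd\Hd\to\gh([z](x),\nu_z(x)).
\end{gather*}
By Fubini's theorem, there are arbitrarily small $r$ such that $|Ez|(\partial Q)=0$, $z_m\to z$ in $L^1(\partial Q)$, and
\begin{equation}\label{eq:cubes}
\begin{split}
r^{d-1}\gh([z](x),\nu_z(x))+(1+c_\delta)r^d&+\beta\int_{\partial Q}|z-\bar u_x|\dd\Hd\\
&\le\int_{J_z\cap Q}\gh([z],\nu_z)\dd\Hd+\delta|Ez|(Q).
\end{split}
\end{equation}
We can also require $r^d\le\delta|Ez|(Q)$. By Morse's covering theorem \cite[Theorem 1.147]{FL}, there are finitely many such cubes $Q^i$, with centers $x_i$ and disjoint closures contained in $\Omega$, such that $A=\Omega\setminus\bigcup_i\overline{Q^i}$ satisfies $|Ez|(J_z\cap A)\le\delta$. Note that $|\bigcup_iQ^i|\le\delta|Ez|(\Omega)$.

\emph{Step 2: Smoothing away from the cubes.} We claim that
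\begin{equation}\label{eq:smooth}
\limsup_{m\to\infty}\int_A\fh(e(z_m))\dd x\le\int_A\fh(e(z))\dd x+\int_A\fh^\infty\Big(\frac{{\rm d}E^sz}{{\rm d}|E^sz|}\Big)\dd|E^sz| ,
\end{equation}
where $E^sz$ is the singular part of $Ez$. Write $e(z_m)=p_m+s_m$, where $p_m$ and $s_m$ are the mollifications of $e(z)$ and $E^sz$. Then $p_m\to e(z)$ in $L^1$ and $s_m\to0$ a.e. Since $\fh$ is Lipschitz, for each $\eta>0$ there is $C_\eta$ with $\fh(\xi)\le\fh^\infty(\xi)+\eta|\xi|+C_\eta$ for all $\xi$.

Where $|s_m|\le\eta$, we estimate $\fh(p_m+s_m)\le\fh(p_m)+M\eta$. On the remaining set, whose measure tends to $0$, we estimate
\[
\fh(p_m+s_m)\le\fh^\infty(s_m)+\eta|s_m|+C_\eta+M|p_m| .
\]
As $|Ez|(\partial A)=0$, Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} shows that $\int_A\fh^\infty(s_m)\dd x$ converges to the last term in \eqref{eq:smooth}. Letting $\eta\to0$ proves the claim.

The jumps of $z$ in $A$ contribute at most $M\delta$ to \eqref{eq:smooth}. Approximating $z_m$ in $W^{1,\infty}(\Omega)$ for large $m$, we thus find a continuous piecewise affine function $v$ with
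\begin{gather}
\|v-z\|_{L^1(\Omega)}+\beta\sum\nolimits_i\int_{\partial Q^i}|v-z|\dd\Hd\le\delta,\label{eq:v1}\\
\int_A\fh(e(v))\dd x\le\int_A\fh(e(z))\dd x+\int_A\fh^\infty\Big(\frac{{\rm d}E^cz}{{\rm d}|E^cz|}\Big)\dd|E^cz|+(M+1)\delta .\label{eq:v2}
\end{gather}

\emph{Step 3: Construction in the bulk.} Let $\eta\in(0,\frac12)$. For small $\rho$, we cover $A$, up to a set of measure $\eta$, by finitely many disjoint cubes $q=Q_\rho(y)\subset\subset A$ on which $v$ is affine. In this step $C$ may depend on $v$, but not on $\eta$ and $\rho$.

For each $q$, let $w_\eps$ be a minimizer of $\mm^b_\eps(v,Q_{(1-\eta)\rho}(y))$ up to an error $\eta\rho^d$. Extend it to $Q_{(1+\eta)\rho}(y)$ by the affine function $v|_q$. If $\rho$ is small enough, we may apply Corollary \ref{cor:large} with $t=1$, $U'=Q_1$, $U=Q_{1+\eta}$, and parameter $\eta/4$. We obtain $v_\eps\in SBD(q)$ with $v_\eps=v$ near $\partial q$, $|Ev_\eps|(q)\le C\rho^d$, and, by \eqref{eq:scaled},
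\[
\limsup_{\eps\to0}\E_\eps(v_\eps,q)\le\int_q\fh(e(v))\dd x+C\eta\rho^d .
\]
Poincar\'e's inequality for compactly supported $BD$ functions gives $\|v_\eps-v\|_{L^1(q)}\le C\rho^{d+1}$. We set $v_\eps=v$ on the rest of $A$. Choosing $\eta$ and then $\rho$ small, we get
\begin{equation}\label{eq:v3}
\|v_\eps-v\|_{L^1(A)}\le\delta,\qquad\limsup_{\eps\to0}\E_\eps(v_\eps,A)\le\int_A\fh(e(v))\dd x+\delta .
\end{equation}

\emph{Step 4: Conclusion.} In $Q^i$, let $v_\eps$ be a minimizer of $\mm^s_\eps(\bar u_{x_i},Q^i)$ up to an error $\eps$. The jump on $\partial Q^i$ costs at most $\beta\int_{\partial Q^i}|v-\bar u_{x_i}|\dd\Hd$. Combining \eqref{eq:rec}, \eqref{eq:scaled}, \eqref{eq:cubes}, and \eqref{eq:v1}--\eqref{eq:v3}, we arrive at
\[
\limsup_{\eps\to0}\E_\eps(v_\eps)\le(1+\delta)\Eh(z)+C\delta\big(1+|Ez|(\Omega)\big),\qquad\int_\Omega|v_\eps-z|\wedge1\dd x\le\delta\big(2+|Ez|(\Omega)\big),
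\]
where $C$ depends only on $M$. Since $\delta$ is arbitrary, $\E''(z)\le\Eh(z)$. Theorem \ref{th:main} is proved. \qed

\section{Stochastic homogenization and the corollaries}\label{sec:random}

\subsection{Proof of Theorem \ref{th:random}}

The functions $g^0$ and $f^\infty$ are stationary, being pointwise limits of stationary functions. By Lemma \ref{lem:red} we may assume \eqref{eq:lin}. We treat both cell problems at once and write $X_p(\varpi;x,t)$ for either $X^b$, with parameter $p=\xi$, or $X^s$, with parameter $p=(\zeta,R)$. By stationarity, $X_p(\tau_y\varpi;x,t)=X_p(\varpi;x+y,t)$.

\emph{Step 1: Measurability.} Let $Q$ be a bounded box. The set $BD(Q)$ is Borel in the Polish space $L^1(Q;\R^d)$, and $w\mapsto Ew$ and $w\mapsto|Ew|$ are Borel families of measures. The map $(w,x)\mapsto e(w)(x)$ has a jointly Borel representative, given by limits of averages of $Ew$. The limit of $w(x+r\,\cdot)$ in $L^1(B_1)$ as $r\to0$ is also jointly Borel in $(w,x)$, and is defined on a Borel set. It determines whether $x\in J_w$, as well as the pair $([w](x),\nu_w(x))$ up to its sign.

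On $J_w$ we have $\Hd=|[w]\odot\nu_w|^{-1}|Ew|$. Hence the energies are jointly measurable in $(\varpi,w)$. The conditions $|Ew|(Q\setminus J_w)=\int_Q|e(w)|\dd x$ and ``$w$ equals the datum near $\partial Q$'' define Borel sets. As $P$ is complete, the measurable projection theorem shows that the infima are measurable in $\varpi$.

\emph{Step 2: Cubes centered at the origin.} We use the theorem of {\sc Akcoglu and Krengel} \cite{AK} in the following form. Consider a $P$-preserving action of $\mathbb Z^k$, and let $m(\varpi,I)$ be defined for intervals $I=[a,b)$ with $a,b\in\mathbb Z^k$. Suppose that $m$ is measurable, covariant under the action, subadditive over finite partitions into such intervals, and satisfies $0\le m\le C\mathcal L^k(I)$. Then $m(\varpi,[-t,t)^k)/(2t)^k$ converges almost surely along the integers.

For $X^b$, take $k=d$ and $m(\varpi,I)=\mm^b(\ell_\xi,{\rm int}\,I)$, which is subadditive by \eqref{eq:sub}. For $X^s$, take $k=d-1$, the action $z\mapsto\tau_{R(z,0)}$, and
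\[
m(\varpi,I)=\mm^s\big(u_{0,\zeta,Re_d},\,R({\rm int}\,I\times(-\tfrac h2,\tfrac h2))\big),
\]
where $h$ is the longest side of $I$. This is subadditive: the boxes over the elements of a partition are disjoint and lie in the box over $I$, and outside them the datum costs nothing.

By Lemma \ref{lem:comp}, $X_p(\varpi;0,t)$ then converges almost surely along all real $t\to\infty$, and its limit is invariant under every $\tau_y$, $y\in\R^d$. By ergodicity, the limit is a constant $\overline X_p$.

\emph{Step 3: Moving centers.} For rational $\eta>0$ and $t_0\in\mathbb N$, let $Z(\eta,t_0)$ be the event that $|X_p(\cdot\,;0,t)-\overline X_p|>\eta$ for some rational $t\ge t_0$. By Step 2, its probability tends to $0$ as $t_0\to\infty$. By Wiener's ergodic theorem, almost surely and for all such $\eta$ and $t_0$,
\[
|B_T|^{-1}\big|\{y\in B_T\colon\tau_y\varpi\in Z(\eta,t_0)\}\big|\to P(Z(\eta,t_0))\qquad\text{as }T\to\infty .
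\]
Fix such a $\varpi$, a point $x\in\R^d$, and a small rational $\eta$. Choose $t_0$ with $P(Z(\eta,t_0))<(\frac\eta{2(|x|+1)})^d$. For large $t$, the ball $B_{\eta t/2}(tx)\subset B_{(|x|+1)t}$ must then contain a point $y$ with $\tau_y\varpi\notin Z(\eta,t_0)$. Thus $|X_p(\varpi;y,t')-\overline X_p|\le\eta$ for all rational $t'\ge t_0$. We apply Lemma \ref{lem:comp} with one such $t'$ slightly smaller and one slightly larger than $t$. This gives $|X_p(\varpi;tx,t)-\overline X_p|\le C\eta$. Therefore, almost surely, $X_p(\varpi;tx,t)\to\overline X_p$ for all $x$.

\emph{Step 4: All parameters.} Almost surely, the conclusion of Step 3 holds for all $p$ in a countable dense set. By Lemma \ref{lem:comp}, $\overline X_p$ is locally Lipschitz on this set, and the convergence extends to every $p$, with the continuous extension of $\overline X_p$ as the limit. Taking $R=R_\nu$ yields \eqref{eq:cell}. The last assertion follows from Theorem \ref{th:main}. \qed

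\subsection{Proof of Corollaries \ref{cor:periodic} and \ref{cor:strength}}

\begin{proof}[Proof of Corollary \ref{cor:periodic}]
We apply Theorem \ref{th:random} on $\Xi=\R^d/\mathbb Z^d$ to the shifted densities $f(x+\varpi,\xi)$ and $g(x+\varpi,\zeta,\nu)$. Then \eqref{eq:cell} holds for at least one shift. By Lemma \ref{lem:comp}, a bounded displacement of the centers does not affect the limits. So \eqref{eq:cell} holds for $f$ and $g$, and Theorem \ref{th:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strength}]
On $\Omega=Q^\nu_1(0)$, the functional $\Eh$ is lower semicontinuous, being a $\Gamma$-limit. Approximating $u_{0,\zeta,\nu}$ by linear transitions of width $h$, we get
\[
\gh(\zeta,\nu)\le\lim_{h\to0}h\fh(\zeta\odot\nu/h)=\fh^\infty(\zeta\odot\nu).
\]
Applied to $s\zeta$, this gives $\limsup_{s\to0}\gh(s\zeta,\nu)/s\le\fh^\infty(\zeta\odot\nu)$. Conversely, the staircases with steps $s\zeta$ at mutual distance $s/t$ converge uniformly to $t(y\cdot\nu)\zeta$ as $s\to0$. Hence $\fh(t\,\zeta\odot\nu)\le t\liminf_{s\to0}\gh(s\zeta,\nu)/s$. We divide by $t$ and let $t\to\infty$.
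\end{proof}

\end{document}
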